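\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand*{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\bp}{\mathbf{p}}
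\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title[BPS polynomials and Severi varieties]{BPS polynomials, Severi varieties,\\ and Welschinger invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arg\"uz and Bousseau that the BPS polynomials of the blow-up $S_n$ of $\PP^2$ at $n\leq 6$ general real points specialize at $q=-1$ to Welschinger invariants. We show that the BPS invariants of $S_n$ are ordinary Hodge integrals over Severi varieties, and we follow these varieties as the cubic surface $S_6$ specializes, in a smooth family, to a toric surface. The two sides of the theorem then become the same linear combination of tropical counts.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

BPS polynomials are Laurent polynomials in a variable $q$ which refine the counts of rational curves in a surface $S$. Arg\"uz and Bousseau \cite{AB} defined them using the higher genus Gromov--Witten theory of $S\times\PP^1$. They conjectured that, for the blow-up $S_n$ of $\PP^2$ at $n$ general real points, the value at $q=-1$ is a Welschinger invariant, and they proved this for $n\leq 6$.

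In this paper, we give a simpler proof of their theorem. It rests on one observation: when the anticanonical class is nef, the integrand defining the BPS polynomial vanishes on every family of curves that is too degenerate. This removes virtual classes from the problem. It also lets us specialize the cubic surface to a toric surface while keeping track only of the simplest limit curves. The same limit curves govern all genera and the real count, so the theorem reduces to the known toric correspondence theorems.

\subsection{BPS polynomials and Severi varieties}

Let $n\leq 6$, and let $\beta\in H_2(S_n,\ZZ)$ satisfy $m_\beta:=c_1(S_n)\cdot\beta-1\geq 0$. Let $GW^{S_n}_{g,\beta}$ be the genus $g$ Gromov--Witten invariant of class $\beta$ with insertion of $m_\beta$ points and of the Hodge class $(-1)^g\lambda_g$. With $q=e^{iu}$, the BPS polynomial is
\begin{equation}\label{eq_bps}
BPS^{S_n}_\beta(q)=\Big(2\sin\frac u2\Big)^{1-m_\beta}\sum_{g\geq0}GW^{S_n}_{g,\beta}\,u^{2g-1+m_\beta}\,.
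\end{equation}
Let $\overline V_g(S_n,\beta)$ be the closure, in the space of stable maps, of the Severi variety of immersed integral curves of geometric genus $g$ and class $\beta$. Let $\eta$ be the divisor class of curves passing through a point. In Theorem \ref{thm_severi}, we prove:

\begin{introthm}\label{thm_A}
For $n\leq 6$ and $m_\beta\geq0$, we have
\[BPS^{S_n}_\beta(q)=\sum_{g\geq0}\,(q-2+q^{-1})^g\int_{\overline V_g(S_n,\beta)}\lambda_g\,\eta^{m_\beta}\,.\]
\end{introthm}

The sum is finite, and the integrals are taken over ordinary fundamental classes.

\subsection{BPS polynomials and Welschinger invariants}

\subsubsection{The cubic surface}
Let $W^{S_n}_\beta$ be the Welschinger invariant counting real rational curves of class $\beta$ through $m_\beta$ real points. The surface $S_6$ is a deformation of a smooth toric surface $Y$, the minimal resolution of the cubic $xyz=w^3$. The six $(-2)$-curves of $Y$ form three disjoint chains of length two. For each $(-2)$-curve $A$, we write $A'$ for the other curve in its chain. For every nef class $\alpha$ on $Y$, define integers $c(\alpha,\beta)$ by
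\begin{equation}\label{eq_c}
\sum_\beta c(\alpha,\beta)\,z^\beta=z^\alpha\prod_A\big(1+z^A+z^{A+A'}\big)^{\alpha\cdot A}\,,
\end{equation}
where the product is over the six $(-2)$-curves. Let $BG_\alpha(q)$ be the genus zero Block--G\"ottsche polynomial of $Y$ of class $\alpha$. In Theorems \ref{thm_complex} and \ref{thm_real}, we prove:

\begin{introthm}\label{thm_B}
For every $\beta\in H_2(S_6,\ZZ)=H_2(Y,\ZZ)$ with $m_\beta\geq1$, we have
\[BPS^{S_6}_\beta(q)=\sum_\alpha c(\alpha,\beta)\,BG_\alpha(q)\qquad\text{and}\qquad W^{S_6}_\beta=\sum_\alpha c(\alpha,\beta)\,BG_\alpha(-1)\,,\]
where the sums are over the finitely many nef classes $\alpha$ on $Y$ with $m_\alpha=m_\beta$.
\end{introthm}

\subsubsection{The main theorem}
In \S\ref{sec_main}, we deduce \cite[Theorem D]{AB}:

\begin{introthm}[Arg\"uz--Bousseau]\label{thm_C}
For every $n\leq6$ and every $\beta\in H_2(S_n,\ZZ)$ with $m_\beta\geq0$, we have
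\[BPS^{S_n}_\beta(-1)=W^{S_n}_\beta\,.\]
\end{introthm}

The proof in \cite{AB} introduces invariants relative to a conic and computes them by degenerating to a chain of surfaces, with one component for each point condition. It evaluates the vertex contributions, one of them through a correspondence theorem for descendants, and matches the result with the real floor diagrams of \cite{Bru}. It then returns to $S_6$ through a refined and a real Abramovich--Bertram--Vakil formula.

We need none of these steps, and we use no result of \cite{AB}. Apart from foundational material, we quote three results, all also used in \cite{AB}: the toric correspondence theorems of Bousseau and of Mikhalkin, and the degree one Gromov--Witten theory of a local curve. Our argument stops at $n=6$, because a smooth projective toric surface with nef anticanonical class has $K^2\geq3$.

\subsection{Related works}

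Counting curves by letting the surface acquire a $(-2)$-curve is an idea of Abramovich--Bertram \cite{AbB} and Vakil \cite{Va}, with real versions in \cite{BrP,IKS}. In \S\ref{sec_deg}--\ref{sec_real}, we adapt it to chains of two curves. Toric degenerations were used to count rational curves in Fano manifolds by Nishinou \cite{Ni}, and toric deformations of the cubic surface appear in \cite{Gr,VW}. The factors in \eqref{eq_c} also occur in the disc potentials computed by Chan--Lau \cite{CL}.

The treatment of contracted components in Theorem \ref{thm_A} follows Pandharipande \cite{Pa}. Kool--Thomas \cite{KT} related Severi degrees to Gromov--Witten and stable pair invariants of surfaces. The closest statement to Theorem \ref{thm_A} that we know is sheaf-theoretic: under smoothness hypotheses, G\"ottsche--Shende \cite{GoS} identify BPS classes defined by Hilbert schemes with Chern--Mather classes of Severi varieties. Lemmas \ref{lem_smooth} and \ref{lem_dim} are classical; see \cite{CH,Va}. Lemma \ref{lem_ghost} is an algebraic form of the known principle that contracted components attached to an immersed curve cannot be smoothed; see \cite{DW,ES,RS}. What we add is the vanishing in Lemma \ref{lem_key}, and its use to handle all genera by a single specialization.

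\section{Complex, real, and tropical counts}\label{sec_counts}

In this section, we fix notation and state the three results that we quote.

\subsection{The surfaces}

The \emph{degree} of a class $\beta$ on a surface $X$ is $c_1(X)\cdot\beta=m_\beta+1$. For $n\leq6$, the anticanonical class of $S_n$ is very ample. So every curve in $S_n$ has positive degree, and the curves of degree one are lines, which are rigid.

Let $Y$ be the toric surface whose rays are spanned by the nine lattice points $v_1,\dots,v_9$ on the boundary of the triangle with vertices $(-1,-1)$, $(2,-1)$, $(-1,2)$. It is the blow-up of the toric surface $S_3$ at three alternate corners of its boundary hexagon. Its boundary $\partial Y=D_1+\dots+D_9$ is a cycle with self-intersections
\[-1,-2,-2,-1,-2,-2,-1,-2,-2\,.\]
An integral curve not contained in $\partial Y$ has degree at least $2$, since some monomial has both a zero and a pole on it. Hence $c_1(Y)$ is nef, and the only integral curves of degree zero are the six $(-2)$-curves in $\partial Y$.

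In \S\ref{sec_counts}--\ref{sec_severi}, the pair $(X,D)$ is either $(S_n,\emptyset)$ with $n\leq6$, or $(Y,\partial Y)$. We fix a class $\beta$ and write $m=m_\beta$. We assume that $m\geq0$ in the first case and $m\geq1$ in the second.

\subsection{Counting complex curves}

Let $\pi\colon\cC\to Z$ be a family of connected nodal curves of genus $g$, with a map $F\colon\cC\to X$ of class $\beta$ on the fibers. Let $\EE=\pi_*\omega_\pi$ be the Hodge bundle, and set
\[\lambda_g=c_g(\EE)\,,\qquad\eta=\pi_*F^*(\pt)\,,\qquad\Lambda=(-1)^g\lambda_g\,\eta^m\,.\]
These classes also make sense when $X$ varies in a family. For fixed $X$, the class $\eta$ is the pullback of the hyperplane class by the morphism $Z\to|\beta|$ sending a map to its image cycle.

For $X=S_n$, let $\Mbar_g(X/D,\beta)$ be the space of unmarked stable maps. For $X=Y$ and $\beta$ nef, let it be the space of stable log maps \cite{AC,GS} with $\beta\cdot D_j$ unordered markings of contact order $v_j$ for each $j$. In both cases the virtual dimension is $m+g$. Forgetting a marking that carries a point insertion produces a factor $\eta$. So the invariant with insertion of $m$ points and $(-1)^g\lambda_g$ is
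\[GW^{X/D}_{g,\beta}=\int_{[\Mbar_g(X/D,\beta)]^\vir}\Lambda\,.\]
We define $BPS^{X/D}_\beta(q)$ from these numbers as in \eqref{eq_bps}, and we omit $D$ when it is empty.

For $S_n$, this is the BPS polynomial of \cite[\S1.2]{AB}. Indeed, the space of stable maps to $S_n\times\PP^1$ of class $(\beta,0)$ is $\Mbar_g(S_n,\beta)\times\PP^1$, with additional obstruction bundle $\EE^\vee\boxtimes T_{\PP^1}$. Fixing the point of $\PP^1$ leaves the insertion $(-1)^g\lambda_g$.

\begin{theorem}[Bryan--Pandharipande]\label{thm_local}
Let $C$ be a smooth connected projective curve of genus $h$, let $B\subset C$ be a finite set, and let $N$ be a line bundle with $H^1(C,N)=0$. Let $\Mbar_g(C/B,1)$ be the space of degree one stable log maps to $(C,B)$, with universal curve $\pi$ and universal map $\rho$. Then
\[\sum_{g\geq h}u^{2g-2h}\int_{[\Mbar_g(C/B,1)]^\vir}c_{g-h}(R^1\pi_*\rho^*N)\,c_{g-h}(\EE^\vee)=\Big(\frac{2\sin(u/2)}{u}\Big)^{\deg N}.\]
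\end{theorem}

This is the degree one theory of the local curve $N\oplus\cO_C$, given by \cite[Theorem 3.2, Lemmas 6.2 and 6.3]{BP}. The case $B=\emptyset$ goes back to \cite{Pa}. The relative invariants used in \cite{BP} agree with log invariants by \cite{AMW}.

\subsection{Counting real curves}

The \emph{sign} of a real nodal curve is $(-1)^s$, where $s$ is its number of isolated real nodes. For $n\leq6$, the integral rational curves in $S_n$ of class $\beta$ through $m$ general real points are nodal and finite in number. The Welschinger invariant $W^{S_n}_\beta$ is the sum of the signs of the real ones. It depends neither on these points nor on the $n$ general real points that are blown up \cite{We,IKSrev}.

\subsection{Counting tropical curves}

Let $\alpha\neq0$ be a nef class on $Y$. The Block--G\"ottsche polynomial $BG_\alpha(q)$ counts rational tropical curves through $m_\alpha$ generic points of $\RR^2$, having $\alpha\cdot D_j$ ends of weight one and direction $v_j$ for each $j$ \cite{BG,IM}. Each curve is weighted by the product over its vertices of $[k]_q=(q^{k/2}-q^{-k/2})/(q^{1/2}-q^{-1/2})$, where $k$ is the multiplicity of the vertex. These tropical curves are trivalent, and no two of their edges overlap.

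\begin{theorem}[Bousseau {\cite[Theorem 1]{Bou}}]\label{thm_bousseau}
For every nef class $\alpha\neq0$ on $Y$, we have $BPS^{Y/\partial Y}_\alpha(q)=BG_\alpha(q)$.
\end{theorem}

In \cite{Bou}, the markings and the ends are ordered, which multiplies both sides by the same factor. The choice of toric compactification does not matter, by \cite{AW}.

\begin{theorem}[Mikhalkin {\cite[Theorem 6]{Mi}}]\label{thm_mikhalkin}
Let $\alpha\neq0$ be a nef class on $Y$. Consider $m_\alpha$ generic points of the torus over the field of real Puiseux series, with generic tropicalizations. The integral rational curves of class $\alpha$ through these points are nodal, and they tropicalize to the curves counted by $BG_\alpha$. The sum of the signs of the real ones is $BG_\alpha(-1)$.
\end{theorem}

See \cite{Sh} or \cite[Theorem 1.6]{JP} for the formulation over Puiseux series, and \cite[Corollary 2.4]{IM} for the equality of the real multiplicity with the value at $q=-1$. We use the theorem in the following form.

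\begin{corollary}\label{cor_points}
For every $m\geq1$, there is a Zariski dense set of configurations $\bp\in Y(\RR)^m$ such that the following holds for all nef classes $\alpha$ with $m_\alpha=m$. The integral rational curves of class $\alpha$ through $\bp$ are nodal. The real ones have only real branches at their intersection points with $\partial Y$, and the sum of their signs is $BG_\alpha(-1)$.
\end{corollary}

\begin{proof}
There are finitely many such $\alpha$. Over real Puiseux series, the configurations to which Theorem \ref{thm_mikhalkin} applies for all of them are Zariski dense. The branches of a curve at $\partial Y$ tropicalize to distinct ends. Conjugation preserves tropicalization, so it fixes each such branch of a real curve. The field of real Puiseux series is real closed, so Tarski's principle gives a configuration over $\RR$ with the same properties in any given dense Zariski open set.
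\end{proof}

\section{BPS polynomials and Severi varieties}\label{sec_severi}

In this section, we prove Theorem \ref{thm_A} together with its analogue for $(Y,\partial Y)$. We recall the dimension theory of Severi varieties in \S\ref{sec_dim}, deduce the vanishing of $\Lambda$ on degenerate families in \S\ref{sec_van}, and account for contracted components in \S\ref{sec_ghost}.

\subsection{Severi varieties}\label{sec_dim}

For a map $f\colon C\to X$ from a nodal curve, we write $N_f=\omega_C\otimes f^*K_X^{-1}$.

\begin{lemma}\label{lem_smooth}
Let $f\colon C\to X$ be an unramified stable map of genus $g$ and class $\beta$. For any smooth projective family of surfaces with special fiber $X$, the space of stable maps to the fibers is smooth over the base at $f$, of relative dimension $m+g$.
\end{lemma}

\begin{proof}
The normal bundle of $f$ is $N_f$, so deformations and obstructions lie in $H^0(N_f)$ and $H^1(N_f)$. The bundle $f^*K_X$ has nonpositive degree on every component of the connected curve $C$, and negative total degree. Hence $H^1(N_f)=H^0(f^*K_X)^\vee=0$, and $h^0(N_f)=m+g$ by Riemann--Roch.
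\end{proof}

\begin{definition}
The \emph{Severi variety} $V_g(X/D,\beta)$ is the space of immersions $f\colon C\to X$ of class $\beta$ such that $C$ is smooth and connected of genus $g$, the map $f$ is birational onto its image, and $f^*D$ is a reduced divisor. It is smooth of dimension $m+g$ by Lemma \ref{lem_smooth}. We denote by $\overline V_g(X/D,\beta)$ its closure in the space of stable maps to $X$, and we set
\[I^{X/D}_{g,\beta}=\int_{\overline V_g(X/D,\beta)}\Lambda\,.\]
\end{definition}

\begin{lemma}\label{lem_dim}
Let $Z\subset|\alpha|$ be an irreducible variety parametrizing integral curves of geometric genus $h$ that are not contained in $D$. Then $\dim Z\leq m_\alpha+h$. If equality holds, then the normalization of the general member lies in $V_h(X/D,\alpha)$.
\end{lemma}

\begin{proof}
If $m_\alpha=0$, the curve is a line in $S_n$ and the claim is clear. So assume that $m_\alpha\geq1$. After shrinking $Z$, we may assume that it is smooth, that the normalizations $f\colon C\to X$ form a smooth family, and that the sets $B=f^{-1}(D)$ form an \'etale cover of $Z$.

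Let $N'$ be the cokernel, modulo torsion, of
\[df\colon T_C(-B)\longrightarrow f^*T_X(-\log D)\,.\]
A tangent vector to $Z$ gives a first order deformation of the map of pairs $(C,B)\to(X,D)$, and hence a section of $N'$. At a general point of $C$, this section is the normal displacement of the image curve. So it vanishes only for the zero tangent vector, and $\dim Z\leq h^0(N')$.

Taking determinants gives $N'=N_f(-E)$, where $E$ is the sum of the effective divisor $f^*D-B$ and the zero divisor of the map $df$ above. Since $\deg N_f=2h-1+m_\alpha\geq2h$, the bundle $N_f$ has no base point and $h^0(N_f)=m_\alpha+h$. Hence $h^0(N')\leq m_\alpha+h$, with equality only if $E=0$. In that case $f$ is an immersion and $f^*D$ is reduced.
\end{proof}

\subsection{Vanishing of Hodge integrals}\label{sec_van}

\begin{definition}
Let $f\colon C\to X$ be a map of class $\beta$ from a connected nodal curve. We say that $f$ \emph{has a handle} if the dual graph of $C$ is a tree and $C$ has a component $C_0$, the \emph{handle}, such that $f|_{C_0}\in V_h(X/D,\alpha)$ for some $h$ and some $\alpha$ with $m_\alpha=m$. The connected components of the closure of $C\setminus C_0$ are the \emph{tails}.
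\end{definition}

Each tail meets the handle in one point and has degree zero. So its image is either a point or a connected union of $(-2)$-curves in $Y$.

\begin{lemma}\label{lem_key}
Let $Z$ be an integral proper Deligne--Mumford stack of dimension $m+g$, carrying a family of maps of class $\beta$ from connected nodal curves of genus $g$ to $X$.
\begin{itemize}
\item[i)] If $\int_Z\Lambda\neq0$, then the general member has a handle.
\item[ii)] Suppose that the general member has a handle, lying in a component $V$ of $V_h(X/D,\alpha)$. Let $Z_v$ be the closure of the fiber, possibly empty, of $Z\dashrightarrow V$ over a general point $v\in V$. Then
\[\int_Z\Lambda=\int_{\overline V}\Lambda\cdot\int_{Z_v}c_{g-h}(\EE^\vee)\,.\]
\end{itemize}
\end{lemma}

\begin{proof}
We may replace $Z$ by any normal projective variety that is generically finite and dominant over it. Let $f\colon C\to X$ be the generic member. If $C$ has a nonseparating node, then after such a replacement the residue at this node is a surjection $\EE\to\cO_Z$, and so $\lambda_g=0$. We may therefore assume that the dual graph of $C$ is a tree.

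Write $f_*[C]$ as the sum of a fixed divisor supported on $D$ and of $\sum_{i=1}^rk_iC_i$, where the $C_i$ are distinct integral curves not contained in $D$. Let $\alpha_i$ be the class of $C_i$, and let $\widetilde C_i$ be its normalization, of genus $h_i$. Replacing $Z$ again, we may assume that the maps $\widetilde C_i\to X$ extend to morphisms from $Z$ to the spaces of stable maps of genus $h_i$ and class $\alpha_i$. Let $Z_i$ be the images of these morphisms, and let $\EE_i$ and $\eta_i$ be pulled back from $Z_i$. Then $\eta=\sum_ik_i\eta_i$.

Pullback and norm give homomorphisms
\[\prod_i\mathrm{Pic}^0(\widetilde C_i)\longrightarrow\mathrm{Pic}^0(C)\longrightarrow\prod_i\mathrm{Pic}^0(\widetilde C_i)\,,\]
whose composition is multiplication by $k_i$ on the $i$-th factor. Over a normal base, a homomorphism between semi-abelian schemes extends uniquely from a dense open set \cite[Proposition I.2.7]{FC}. Extending these two over $Z$ and passing to Lie algebras, we obtain a splitting $\EE=\mathbb F\oplus\bigoplus_i\EE_i$ of vector bundles on $Z$. Therefore
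\begin{equation}\label{eq_split}
\Lambda=c_{\mathrm{top}}(\mathbb F^\vee)\cdot\Big[\Big(\sum_ik_i\eta_i\Big)^m\prod_ic_{h_i}(\EE_i^\vee)\Big]\,.
\end{equation}

The class in brackets is pulled back from $\prod_iZ_i$. If it is nonzero, Lemma \ref{lem_dim} gives
\[m+\sum_ih_i\leq\sum_i\dim Z_i\leq\sum_i(m_{\alpha_i}+h_i)\,.\]
In particular $r\geq1$, because $m\geq1$ when $D\neq\emptyset$. On the other hand, $c_1(X)$ is nef, so $\sum_ik_i(m_{\alpha_i}+1)\leq m+1$. Together, these inequalities force
\[r=1\,,\qquad k_1=1\,,\qquad m_{\alpha_1}=m\,,\qquad\dim Z_1=m+h_1\,.\]
Now i) follows from the equality case of Lemma \ref{lem_dim}.

In the situation of ii), the class in brackets is the pullback of the class $\Lambda$ of $\overline V$, and $\EE_1$ is trivial on $Z_v$. So ii) follows from \eqref{eq_split} by the projection formula.
\end{proof}

\subsection{BPS polynomials from Severi varieties}\label{sec_ghost}

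\begin{lemma}\label{lem_ghost}
Let $R$ be $\CC[[s]]$ or a finite dimensional local $\CC$-algebra. Let $F\colon\cC'\to\cX$ be a morphism of projective $R$-schemes, with $\cC'$ flat over $R$. Suppose that its special fiber factors as
\[C'\xrightarrow{\ \rho\ }C\xrightarrow{\ f\ }X\,,\]
where $\rho_*\cO_{C'}=\cO_C$ and $f$ is finite and unramified. Then this factorization extends uniquely to a factorization of $F$ through a flat deformation $\cC\to\cX$ of $f$, and $\cC=\operatorname{Spec}F_*\cO_{\cC'}$.
\end{lemma}

\begin{proof}
The restriction map $F_*\cO_{\cC'}\to f_*\cO_C$ is surjective. Indeed, after completion at a point $x\in X$, both sides split as products indexed by the points $c\in f^{-1}(x)$, by the theorem on formal functions. Since $f$ is unramified, $\widehat\cO_{\cX,x}$ already surjects onto each $\widehat\cO_{C,c}$.

It follows that $F_*\cO_{\cC'}$ is flat over $R$, with special fiber $f_*\cO_C$. For $R=\CC[[s]]$, this is immediate. For finite dimensional $R$, consider the left exact functor $\Phi(M)=F_*(\cO_{\cC'}\otimes_RM)$ on finite $R$-modules. By induction on the length of $M$, the map $\Phi(R)\otimes_RM\to\Phi(M)$ is surjective. Hence $\Phi$ is exact and $\Phi(M)=\Phi(R)\otimes_RM$, which is the claim.

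Any other factorization gives a map to $F_*\cO_{\cC'}$ that is an isomorphism on the special fiber. By flatness, it is an isomorphism.
\end{proof}

\begin{theorem}\label{thm_severi}
Assume that $\beta$ is nef if $X=Y$. Then
\[BPS^{X/D}_\beta(q)=\sum_{h\geq0}I^{X/D}_{h,\beta}\Big(2\sin\frac u2\Big)^{2h}.\]
\end{theorem}

\begin{proof}
We first show that if a point of $\Mbar_g(X/D,\beta)$ has a handle, then its tails are contracted. This is clear for $X=S_n$. For $X=Y$, the handle meets $D$ transversally at $m+1$ points $x$, with contact orders $v_x\in\{v_1,\dots,v_9\}$. Each $x$ is a marking or carries a tail. In the second case, the balancing condition for log maps \cite{GS}, summed over the components of the tail, says that the contact orders of the markings on the tail add up to $v_x\neq0$. There are only $m+1$ markings, so each $x$ accounts for exactly one of them, of contact order $v_x$. Thus the class of the handle has the same intersection number as $\beta$ with each $D_j$. It is therefore equal to $\beta$, and the tails are contracted.

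Write $V_h=V_h(X/D,\beta)$. Let $U_h\to V_h$ be the relative moduli space of degree one stable log maps of genus $g$ to the universal curve. Its fiber over $v=(f\colon C\to X)$ is $\Mbar_g(C/B,1)$, where $B=f^*D$. Composition with $f$ defines a morphism
\[U_h\longrightarrow\Mbar_g(X/D,\beta)\,,\]
which is injective on points and preserves automorphism groups. The log structure of $(C,B)$ is pulled back from $(X,D)$, and this remains true when $f$ is deformed. So Lemma \ref{lem_ghost} shows that this morphism is \'etale, and hence an open immersion. By the first paragraph, the disjoint union of the $U_h$ is exactly the locus of maps with a handle.

On $U_h$, we compare the obstruction theory of maps to $X$ with that of maps to the fibers of the universal curve over $V_h$. We have an exact sequence
\[0\longrightarrow T_C(-B)\longrightarrow f^*T_X(-\log D)\longrightarrow N_f\longrightarrow0\,,\]
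and $H^0(\rho^*N_f)=H^0(N_f)=T_vV_h$ for every degree one map $\rho$ to $C$. So the first theory is obtained from the second by adding the obstruction bundle $R^1\pi_*\rho^*N_f$, of rank $g-h$. Taking the Gysin pullback to the fiber over $v$, we find
\begin{equation}\label{eq_excess}
v^![U_h]^\vir=c_{g-h}(R^1\pi_*\rho^*N_f)\cap[\Mbar_g(C/B,1)]^\vir\,.
\end{equation}

Now write $[\Mbar_g(X/D,\beta)]^\vir=\sum_ja_j[Z_j]$, with $Z_j$ integral of dimension $m+g$. By Lemma \ref{lem_key}\,i), only those $Z_j$ that meet some $U_h$ contribute to the integral of $\Lambda$. For a general point $v$ of a component $V$ of $V_h$, the cycle $\sum_ja_j[(Z_j\cap U_h)_v]$ represents $v^![U_h]^\vir$. By Lemma \ref{lem_key}\,ii), the total contribution of the $Z_j$ lying over $V$ is therefore
\[\int_{\overline V}\Lambda\cdot\int_{v^![U_h]^\vir}c_{g-h}(\EE^\vee)\,.\]
The second factor is given by \eqref{eq_excess} and Theorem \ref{thm_local}, with $\deg N_f=2h-1+m$. Summing over $V$, $h$ and $g$, we obtain
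\[\sum_gGW^{X/D}_{g,\beta}\,u^{2g}=\sum_hI^{X/D}_{h,\beta}\,u^{2h}\Big(\frac{2\sin(u/2)}{u}\Big)^{2h-1+m}.\]
By \eqref{eq_bps}, this is the claimed formula.
\end{proof}

Theorem \ref{thm_A} follows, since $-(2\sin\frac u2)^2=q-2+q^{-1}$.

\section{Specialization to the toric cubic surface}\label{sec_deg}

In this section, we describe the limits in $Y$ of the Severi varieties of $S_6$, up to components on which $\Lambda$ vanishes. We then deduce the first formula of Theorem \ref{thm_B}.

\subsection{Combs}

Recall that $Y$ is the blow-up of $S_3$ at three torus fixed points. Move these points along general real lines in the toric charts centered at them, and blow up the moving points. This gives a smooth projective family $\cY\to T$ defined over $\RR$, where $T\subset\mathbb A^1$ is an open neighborhood of $0$. We have $Y_0=Y$. After shrinking $T$, every other fiber $Y_t$ is a smooth cubic surface, and for real $t\neq0$ it is a blow-up of $\PP^2$ at six real points. By deformation invariance, we may take any of these real fibers as $S_6$. The family identifies $H_2(S_6,\ZZ)$ with $H_2(Y,\ZZ)$.

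\begin{definition}
A \emph{comb} is a stable map to $Y$ obtained from a map in some $V_g(Y/\partial Y,\alpha)$ as follows. At each point of the domain that maps to a $(-2)$-curve $A$, attach either nothing, or a copy of $A$, or a copy of the chain $A\cup A'$.
\end{definition}

Combs are unramified. By \eqref{eq_c}, each map in $V_g(Y/\partial Y,\alpha)$ is the handle of exactly $c(\alpha,\beta)$ combs of class $\beta$.

Fix $g\geq0$ and a class $\beta$ with $m=m_\beta\geq1$. Let $\cM\to T$ be the space of stable maps of genus $g$ and class $\beta$ to the fibers of $\cY$. Let $\cV\subset\cM$ be the closure of the union of the $V_g(Y_t,\beta)$ for $t\neq0$. It is proper over $T$, and by Lemma \ref{lem_smooth} it is flat of relative dimension $m+g$.

\begin{lemma}\label{lem_comb}
\leavevmode
\begin{itemize}
\item[i)] Near every comb of genus $g$ and class $\beta$, we have $\cV=\cM$, and this space is smooth over $T$. These combs form an open subset of $\cV_0$, which is the disjoint union over $\alpha$ of \'etale covers of $V_g(Y/\partial Y,\alpha)$ of degree $c(\alpha,\beta)$.
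\item[ii)] Every point of $\cV_0$ that has a handle is a comb.
\end{itemize}
\end{lemma}

\begin{proof}
i) By Lemma \ref{lem_smooth}, $\cM\to T$ is smooth of relative dimension $m+g$ at every comb. By construction, the combs are parametrized by \'etale covers of the stated degrees. These covers have dimension $m+g$ and inject into the smooth locus of $\cM_0$, so they are open in $\cM_0$.

Consider a map to $Y_t$, with $t\neq0$, that is close to a comb. It is unramified. Its domain is smooth, because a surviving node would cut off a subcurve of degree zero, and $c_1(Y_t)$ is ample. It is not a multiple cover, because the handle has multiplicity one in the image cycle of the comb. So it lies in $V_g(Y_t,\beta)$, and hence $\cV=\cM$ near the comb.

ii) Let $f\colon C\to Y$ be a point of $\cV_0$ with a handle $C_0$ of genus $h$. It is the special fiber of a family over a disc whose other fibers lie in $V_g(Y_t,\beta)$ with $t\neq0$. Let $\Gamma$ be a tail that is not contracted, attached at $x\in C_0$. Then $f(x)$ lies on a $(-2)$-curve $A$ and on no other component of $\partial Y$, and $f_*[\Gamma]=aA+a'A'$ with $a,a'\geq0$.

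Let $L$ be the $(-1)$-curve in $\partial Y$ that meets $A'$, and let $E$ be either $L+A'$ or $L+A'+A$. We have $E^2=K_Y\cdot E=-1$, so $\chi(\cO_Y(E))=1$. Moreover $h^2(\cO_Y(E))=0$, and $h^0(\cO_Y(E))=1$ because the support of $E$ is negative definite. Thus $H^1(\cO_Y(E))=0$, and $E$ extends near $t=0$ to a family $\mathcal E$ of effective divisors of degree one.

Let $\Sigma$ be the union of $\Gamma$ and a small closed disc around $x$ in $C_0$. It deforms to compact subsurfaces of the nearby curves, whose boundaries map to the complement of $\mathcal E$. So their intersection number with $\mathcal E$ is that of $\Sigma$. The nearby curves are irreducible of degree at least $2$, so they are not contained in $\mathcal E$, and this number is nonnegative. The two choices of $E$ give
\[\Sigma\cdot(L+A')=a-a'\geq0\qquad\text{and}\qquad\Sigma\cdot(L+A'+A)=1-a\geq0\,.\]
Hence $f_*[\Gamma]$ is $A$ or $A+A'$.

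Since $\Gamma$ is connected and $f(x)\notin A'$, collapsing the contracted subcurves of $C$ now produces a comb of genus $h$. This comb is the Stein factorization of $f$. By Lemma \ref{lem_ghost} over $\CC[[s]]$, it is a flat limit of the nearby curves, so $h=g$. Each connected component of the contracted locus is therefore a tree of rational curves meeting the rest of $C$ in at most two points. Stability rules these out, so $f$ is a comb.
\end{proof}

\subsection{BPS polynomials of the cubic surface}

\begin{theorem}\label{thm_complex}
If $m_\beta\geq1$, then $BPS^{S_6}_\beta(q)=\sum_\alpha c(\alpha,\beta)\,BG_\alpha(q)$.
\end{theorem}

\begin{proof}
For general $t$, the cycle $[\cV_t]$ is $[\overline V_g(Y_t,\beta)]$. Since $\cV\to T$ is flat and proper, we get $I^{Y_t}_{g,\beta}=\int_{[\cV_0]}\Lambda$. By Lemmas \ref{lem_key}\,i) and \ref{lem_comb}\,ii), only the components of $\cV_0$ whose general point is a comb contribute. By Lemma \ref{lem_comb}\,i), they have multiplicity one, and their total degree over each component of $V_g(Y/\partial Y,\alpha)$ is $c(\alpha,\beta)$. Lemma \ref{lem_key}\,ii) with $h=g$ then gives
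\[I^{Y_t}_{g,\beta}=\sum_\alpha c(\alpha,\beta)\,I^{Y/\partial Y}_{g,\alpha}\,.\]
Multiply by $(2\sin\frac u2)^{2g}$, sum over $g$, and apply Theorem \ref{thm_severi} to both sides. We obtain $BPS^{S_6}_\beta(q)=\sum_\alpha c(\alpha,\beta)\,BPS^{Y/\partial Y}_\alpha(q)$, and we conclude by Theorem \ref{thm_bousseau}.
\end{proof}

\section{Welschinger invariants from BPS polynomials}\label{sec_real}

In \S\ref{sec_real_cubic}, we deduce the second formula of Theorem \ref{thm_B} from the genus zero case of Lemma \ref{lem_comb}. In \S\ref{sec_main}, we prove Theorem \ref{thm_C}.

\subsection{Welschinger invariants of the cubic surface}\label{sec_real_cubic}

\begin{theorem}\label{thm_real}
If $m_\beta\geq1$, then $W^{S_6}_\beta=\sum_\alpha c(\alpha,\beta)\,BG_\alpha(-1)$.
\end{theorem}

\begin{proof}
We take $g=0$, so that $\Lambda=\eta^m$ and $\cV_0$ has dimension $m$. By Lemmas \ref{lem_key}\,i) and \ref{lem_comb}, a component $Z$ of $\cV_0$ that contains no comb satisfies $\int_Z\eta^m=0$. In the other components, the combs are open and dense. So the points of $\cV_0$ that are not combs have image of dimension less than $m$ in $|\beta|$. By Lemma \ref{lem_dim}, the integral rational curves of degree $m+1$ whose normalizations lie in no $V_0(Y/\partial Y,\alpha)$ also form a family of dimension less than $m$.

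Choose $\bp$ as in Corollary \ref{cor_points}, general enough that no curve in these two families passes through it. Counting dimensions, we may also assume that every integral rational curve of degree $m+1$ through $\bp$ is smooth at the points of $\bp$. Then the points of $\cV_0$ passing through $\bp$ are exactly the combs of class $\beta$ whose handles are the normalizations of these curves. Extend $\bp$ to real sections $\bp(t)$ of $\cY$ that are in general position in $Y_t$ for small $t\neq0$.

If $f$ is one of these handles and $x_1,\dots,x_m$ are the preimages of the points of $\bp$, then $N_f(-\sum_ix_i)\simeq\cO_{\PP^1}(-1)$. So the point conditions are transverse on $V_0(Y/\partial Y,\alpha)$, and hence on $\cV_0$ by Lemma \ref{lem_comb}\,i). Since $\cV\to T$ is smooth at every comb, each comb through $\bp$ deforms uniquely to a curve in $Y_t$ through $\bp(t)$. By properness, this gives, for small real $t\neq0$, a bijection between the combs through $\bp$ and the rational curves of class $\beta$ in $Y_t$ through $\bp(t)$. The bijection commutes with conjugation.

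A real comb has a real handle. Conversely, by Corollary \ref{cor_points}, a real handle meets $\partial Y$ only at real points of its domain, so all $c(\alpha,\beta)$ combs built on it are real. The signs of the real handles of class $\alpha$ add up to $BG_\alpha(-1)$. It therefore remains to show that the deformation $F\colon\cC\to\cY$ of a real comb has the same sign as its handle.

Isolated real nodes correspond to conjugate pairs of non-real points $z$ of the domain such that $F(z)$ is real, that is, $F(z)=F(\bar z)$. There is no such $z$ near a real point of the comb, because $F$ is unramified and hence locally injective. There is none near a non-real point of a tail, because the tails are embedded real curves, so that such a point has non-real image. Finally, the non-real part of the handle meets $Y(\RR)$ only at the isolated nodes, and it does so transversally. Each of these intersection points persists uniquely for small real $t$. Hence the number of isolated nodes is unchanged.
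\end{proof}

\subsection{Proof of Theorem \ref{thm_C}}\label{sec_main}

Suppose first that $m_\beta=0$. The only curves of degree one in $S_n$ are lines. Each line is unique in its class, and so it is real. By Theorem \ref{thm_A}, both $BPS^{S_n}_\beta(q)$ and $W^{S_n}_\beta$ equal $1$ if $\beta$ is the class of a line, and $0$ otherwise.

Suppose now that $m_\beta\geq1$. For $n=6$, the result follows from Theorems \ref{thm_complex} and \ref{thm_real}. For $n<6$, let $\sigma\colon S_6\to S_n$ be the blow-up of $6-n$ general real points. The integral curves of class $\sigma^*\beta$ are exactly the preimages of the integral curves of class $\beta$ that avoid these points. Choosing the points away from the finitely many curves counted by $W^{S_n}_\beta$, we get $W^{S_6}_{\sigma^*\beta}=W^{S_n}_\beta$. Likewise, $V_g(S_6,\sigma^*\beta)$ is a dense open subset of $V_g(S_n,\beta)$. Composition with $\sigma$ gives a birational morphism between their closures, under which $\lambda_g$ and $\eta$ pull back to $\lambda_g$ and $\eta$. By Theorem \ref{thm_A}, we get $BPS^{S_6}_{\sigma^*\beta}(q)=BPS^{S_n}_\beta(q)$. So the result for $S_n$ follows from the result for $S_6$. \qed

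\begin{example}
Let $\beta=c_1(S_6)$, so that $m_\beta=2$. Four nef classes $\alpha$ have $c(\alpha,\beta)\neq0$. The class $\alpha=\beta$ has $c(\alpha,\beta)=1$ and $BG_\alpha(q)=[3]_q$. Each of the three classes $\alpha=\beta-A-A'$ has $c(\alpha,\beta)=3$ and $BG_\alpha(q)=1$. Theorem \ref{thm_B} gives
\[BPS^{S_6}_\beta(q)=[3]_q+9=q^{-1}+10+q\qquad\text{and}\qquad W^{S_6}_\beta=8\,,\]
which are the known counts of rational plane cubics through eight points.
\end{example}

\end{document}
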